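\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper, margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
{\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}}

\newcommand{\ba}{\mathbf a}
\numberwithin{equation}{section}

\title{On tensor products of purely infinite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Purely infinite rings are the algebraic counterparts of purely infinite $C^\ast$-algebras. Aranda Pino, Goodearl, Perera and Siles Molina raised the question of whether pure infiniteness survives tensor products. They obtained a positive answer when one factor is a suitable Leavitt path algebra and the other has enough idempotents.

We prove that the tensor product of a purely infinite simple algebra with an arbitrary unital algebra is purely infinite. In particular, the tensor product of a central purely infinite simple algebra with any simple algebra is purely infinite simple. Simplicity of the first factor can be dropped, provided that every non-zero right ideal of each of its quotients contains an infinite idempotent. For an arbitrary properly purely infinite first factor we prove the conclusion up to a finite multiple. We also obtain a ring-theoretic version of Kirchberg's theorem on tensor products of simple $C^\ast$-algebras.
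\end{abstract}

\maketitle

\section{Introduction}
Purely infinite simple $C^\ast$-algebras were introduced by Cuntz~\cite{Cuntz}. The corresponding notion for rings is due to Ara, Goodearl and Pardo~\cite{AGP}. A simple unital ring is purely infinite if it is not a division ring and, for each $a\neq 0$, the equation $sat=1$ has a solution. The best known examples are the algebras of Leavitt~\cite{Leavitt} and many of the Leavitt path algebras~\cite{AAP,AAS}. Others include the quotient of the endomorphism ring of a vector space of countably infinite dimension by the finite rank maps, and every unital purely infinite simple $C^\ast$-algebra viewed as a ring. Kirchberg and R\o rdam~\cite{KR00} extended pure infiniteness to non-simple $C^\ast$-algebras, and Aranda Pino, Goodearl, Perera and Siles Molina~\cite{APGPS} did the same for rings.

Much of the usefulness of the notion in operator algebras comes from its behaviour under tensor products. By a theorem of Kirchberg, the minimal tensor product of two simple $C^\ast$-algebras is purely infinite as soon as one factor is not stably finite and neither is of type~I; see~\cite[Section~4.1]{Rordam}. For non-simple algebras, Kirchberg and R\o rdam introduced strong pure infiniteness and showed that it follows from pure infiniteness in the simple case and in the real rank zero case~\cite{KR02}. This stronger property passes to minimal tensor products with exact $C^\ast$-algebras~\cite{KS}.

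Less is known for rings. It is proved in~\cite{APGPS} that the tensor product of certain Leavitt path algebras with an algebra having enough idempotents is purely infinite, and the general question is raised there. We know of no earlier answer even when both factors are central, simple and purely infinite. The analytic arguments rely on positivity and approximation. The absorption of $\mathcal O_\infty$, which explains the nuclear case, has no literal counterpart for Leavitt path algebras~\cite{AC}.

In this paper we answer the question whenever one factor is purely infinite simple, and we impose no condition on the other factor. More generally, let $A$ be a unital ring such that every non-zero right ideal of every quotient of $A$ contains an infinite idempotent. Our main result, Theorem~\ref{t:main}, says that for each finite subset $F\subseteq A$ there are $s_1,s_2,t_1,t_2\in A$ with
\begin{equation}\label{eq:halve}
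s_iat_j=\delta_{i,j}\,a\qquad\text{for all } a\in F \text{ and } i,j\in\{1,2\}.
\end{equation}
The point is that the same four elements serve for all of $F$. It follows at once that $A\otimes B$ is purely infinite for every unital algebra $B$, and this consequence turns out to be equivalent to~\eqref{eq:halve}. Besides the simple case, the theorem covers properly purely infinite von Neumann regular rings and purely infinite Leavitt path algebras. When $A$ is simple, it shows that every map from a finite dimensional subspace of $A$ to $A$ that is linear over the center has the form $a\mapsto sat$.

We do not settle the question for a first factor that lacks idempotents. For an arbitrary properly purely infinite $A$, we prove that each element of $A\otimes B$ has a properly infinite multiple, with a bound that depends only on its length as a tensor (Theorem~\ref{t:weak}). We also show that a tensor product of simple algebras with enough idempotents is purely infinite under hypotheses parallel to Kirchberg's (Theorem~\ref{t:kirchberg}).

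Our approach is to treat a finite subset of $A$ as a single element of the bimodule $A^n$. Three of the ingredients have well-known ancestors. Testing infiniteness in quotients comes from~\cite{KR00} and was brought to rings in~\cite{APGPS}. The removal of off-diagonal entries is modeled on the matrix diagonalization property of~\cite{KR02}. Cutting a tensor down to a pure tensor is the content of Kirchberg's slice lemma~\cite[Section~4.1]{Rordam}; our version adapts the classical shortest relation argument for central simple algebras. Removing off-diagonal entries disturbs the diagonal. We arrange that the disturbance lies in a sub-bimodule controlled by finitely many additional diagonal entries, and we then use those entries to repair it.

Section~\ref{s:prelim} collects preliminaries on the comparison of matrices and on infinite idempotents. Section~\ref{s:diag} shows how to remove off-diagonal entries, and Section~\ref{s:main} proves the main theorem. Section~\ref{s:tensor} contains the applications to tensor products and some examples. Section~\ref{s:other} treats the two situations in which the hypothesis of the main theorem is not available.

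\section{Comparison and infinite idempotents}\label{s:prelim}
Rings and algebras are associative and, except in Remark~\ref{r:local} and Example~\ref{ex:leavitt}, unital. Let $A$ be a ring and $M$ an $A$-bimodule. For $x\in M$, we write $AxA$ for the sub-bimodule generated by $x$. Our main example is $M=A^n$, with $A$ acting on each coordinate from both sides.

If $X$ and $Y$ are rectangular matrices over $M$, we put $X\precsim Y$ when $X=SYT$ for some rectangular matrices $S,T$ over $A$. Elements of $M$ are viewed as $1\times 1$ matrices. The block diagonal sum is written $X\oplus Y$, and $X^{\oplus k}$ is the sum of $k$ copies of $X$. We call $x\in M$ \emph{properly infinite} if $x\oplus x\precsim x$; it is convenient to allow $x=0$.

The relation $\precsim$ is reflexive and transitive. It is compatible with $\oplus$, is insensitive to the order of the summands and is preserved by bimodule homomorphisms. For matrices of the same size we have
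\begin{equation}\label{eq:sum}
X+Y=\begin{pmatrix}1&1\end{pmatrix}(X\oplus Y)\begin{pmatrix}1\\1\end{pmatrix}\precsim X\oplus Y.
\end{equation}
A matrix $X$ over $AxA$ is a finite sum of matrices of the form $SxT$, and so $X\precsim x^{\oplus k}$ for some $k$. Consequently,
\begin{equation}\label{eq:dominate}
\text{if $x$ is properly infinite, then $X\precsim x$ for every matrix $X$ over $AxA$.}
\end{equation}

Following~\cite{APGPS}, a ring $A$ is \emph{purely infinite} if no quotient of $A$ is a division ring and $b\precsim a$ whenever $b\in AaA$. It is \emph{properly purely infinite} if all of its elements are properly infinite. The second property implies the first, by~\eqref{eq:dominate} and because $1\oplus 1\precsim 1$ fails in a division ring.

An idempotent $e$ is \emph{infinite} if there are $u,v\in eAe$ with $uv=e\neq vu$. Since $eAe\cong\operatorname{End}(eA)$, this depends only on the module $eA$. We say that $A$ has \emph{enough infinite idempotents} if every non-zero right ideal of every quotient of $A$ contains an infinite idempotent. This property passes to quotients. A simple ring has it if and only if it is purely infinite~\cite[Theorem~1.6]{AGP}.

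\begin{Rem}\label{r:zorn}
We shall use the following reduction three times. Consider a statement about given elements of $A$ that is witnessed by finitely many equations. If it holds modulo the union of a chain of ideals, then it holds modulo some member of the chain. So if it fails in $A$, then by Zorn's lemma there is an ideal that is maximal among those modulo which it fails. Factoring out this ideal gives a ring in which the statement fails, but holds modulo every non-zero ideal. We call this a \emph{minimal counterexample}.
\end{Rem}

\begin{Lem}\label{l:slice}
Suppose that every non-zero right ideal of $A$ contains a non-zero idempotent. Let $g,e$ be idempotents and let $0\neq y\in gAe$. Then there are a non-zero idempotent $f\in gAg$ and elements $u\in fAg$, $v\in eAf$ with $uyv=f$.
\end{Lem}
\begin{proof}
Let $f_0=yw$ be a non-zero idempotent and put $f=f_0g$. As $gf_0=f_0$, the element $f$ is an idempotent of $gAg$ with $ff_0=f_0$ and $f_0f=f$. In particular, $f\neq 0$. Take $u=f$ and $v=ewf$.
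\end{proof}

The next lemma is in the spirit of~\cite{KR00,APGPS}; we include the short proof.

\begin{Lem}\label{l:proper}
If $A$ has enough infinite idempotents, then every idempotent $e\in A$ is properly infinite.
\end{Lem}
\begin{proof}
Pass to a minimal counterexample, so that $e\neq 0$. Let $f\in eA$ be an infinite idempotent. Since $fe$ is an idempotent with $feA=fA$, we may assume that $f\in eAe$. Adding $e-f$ to both witnesses for $f$ gives $u,v\in eAe$ with $uv=e$ and $h=e-vu\neq 0$. Then $h^2=h$ and $uh=0=hv$, whence
\[e\oplus h=\begin{pmatrix}u\\h\end{pmatrix}e\begin{pmatrix}v&h\end{pmatrix}\precsim e.\]
Iterating, $e\oplus h^{\oplus k}\precsim e$ for all $k$. By minimality, $e\oplus e=SeT+R$ for some matrix $R$ over $AhA$. Therefore $e\oplus e\precsim e\oplus R\precsim e\oplus h^{\oplus k}\precsim e$ for a suitable $k$, a contradiction.
\end{proof}

If an idempotent $e$ is properly infinite, then, multiplying the witnesses by $e$ on both sides, we obtain
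\begin{equation}\label{eq:cuntz}
u_1,u_2,v_1,v_2\in eAe\quad\text{with}\quad u_iv_j=\delta_{i,j}\,e.
\end{equation}

\begin{Lem}\label{l:generate}
Let $C$ be a ring containing an idempotent $h$ with $ChC=C=C(1-h)C$. Then $C$ is generated as a ring by its idempotents. This applies to $C=eAe$ whenever $e$ is a properly infinite idempotent.
\end{Lem}
\begin{proof}
Put $h'=1-h$. If $c\in hCh'$ or $c\in h'Ch$, then $h+c$ is idempotent, and so $c$ is a difference of idempotents. Since $C=Ch'C$, each element of $hCh$ is a sum of products from $hCh'\cdot h'Ch$. The same argument applies to $h'Ch'$, which proves the first claim. For the second, put $h=v_1u_1$ in the notation of~\eqref{eq:cuntz}. Then $e=u_1hv_1=u_2(e-h)v_2$.
\end{proof}

\section{Removing off-diagonal entries}\label{s:diag}
Throughout this section $A$ has enough infinite idempotents. We first show that an element can be annihilated by one-sided invertible multipliers that are trivial modulo the ideal it generates.

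\begin{Prop}\label{p:kill}
Let $g,e\in A$ be idempotents and let $y\in gAe$. Then there are $\alpha,\alpha'\in gAg$ and $\beta,\beta'\in eAe$ such that
\[\alpha\alpha'=g,\qquad \beta'\beta=e,\qquad \alpha y\beta=0,\]
and such that $\alpha\equiv\alpha'\equiv g$ and $\beta\equiv\beta'\equiv e$ modulo $AyA$.
\end{Prop}
\begin{proof}
Pass to a minimal counterexample. Then $y\neq 0$, and Lemma~\ref{l:slice} provides a non-zero idempotent $f=uyv$ with $u\in fAg$ and $v\in eAf$. Put $I=AfA$ and note that $I\subseteq AyA$.

Lift a solution in $A/I$ to elements $\alpha_0,\alpha_0'\in gAg$ and $\beta_0,\beta_0'\in eAe$. These satisfy the three equations modulo $I$, and they satisfy the required congruences modulo $AyA$. The elements $g_1=yvu\in gAg$ and $e_1=vuy\in eAe$ belong to $I$. We may therefore replace $\alpha_0,\alpha_0',\beta_0,\beta_0'$ by
\[\alpha_0(g-g_1),\qquad (g-g_1)\alpha_0',\qquad (e-e_1)\beta_0,\qquad \beta_0'(e-e_1).\]
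From $uyv=f$ we get $g_1yv=yv$, $ug_1=u$, $uye_1=uy$ and $e_1v=v$. Hence, after this replacement,
\begin{equation}\label{eq:orth}
\alpha_0yv=0,\qquad u\alpha_0'=0,\qquad uy\beta_0=0,\qquad \beta_0'v=0.
\end{equation}

The matrix
\[R=\begin{pmatrix}g-\alpha_0\alpha_0'&-\alpha_0y\beta_0\\0&e-\beta_0'\beta_0\end{pmatrix}\]
has entries in $AfA$. By Lemma~\ref{l:proper} and~\eqref{eq:dominate}, we can write
\[R=\begin{pmatrix}\mu\\ \nu'\end{pmatrix}f\begin{pmatrix}\mu'&\nu\end{pmatrix}.\]
Since $R=(g\oplus e)R(g\oplus e)$, we may take $\mu\in gAf$, $\nu'\in eAf$, $\mu'\in fAg$ and $\nu\in fAe$. Now put
\[\alpha=\alpha_0+\mu u,\qquad \alpha'=\alpha_0'+yv\mu',\qquad \beta=\beta_0+v\nu,\qquad \beta'=\beta_0'+\nu'uy.\]
The added terms lie in $I$, and so the congruences still hold. By~\eqref{eq:orth},
\[\alpha\alpha'=\alpha_0\alpha_0'+\mu\mu'=g,\qquad \beta'\beta=\beta_0'\beta_0+\nu'\nu=e,\qquad \alpha y\beta=\alpha_0y\beta_0+\mu\nu=0.\]
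Thus the statement holds in $A$, a contradiction.
\end{proof}

\begin{Cor}\label{c:diag}
Let $I$ be an ideal of $A$ and let $e_1,\ldots,e_k$ be idempotents. Let $(w_{ij})$ be a $k\times k$ matrix over $A^n$ such that $w_{ij}=e_iw_{ij}e_j$ for all $i,j$ and $w_{ij}\in I^n$ for $i\neq j$. Then there are $p_i,q_i\in e_iAe_i$ such that
\[p_iq_i=e_i,\qquad p_i\equiv q_i\equiv e_i \pmod I,\qquad p_iw_{ij}q_j=0\quad\text{for } i\neq j.\]
\end{Cor}
Here and below, $I^n$ denotes the set of $n$-tuples of elements of $I$.
\begin{proof}
Begin with $p_i=q_i=e_i$. Suppose that $i\neq j$ and that some coordinate $y$ of $p_iw_{ij}q_j$ is non-zero. Then $y\in I\cap e_iAe_j$. Apply Proposition~\ref{p:kill} to $y$, and replace $p_i,q_i,p_j,q_j$ by $\alpha p_i,\ q_i\alpha',\ \beta'p_j,\ q_j\beta$. The first two conditions are preserved, and the chosen coordinate becomes $\alpha y\beta=0$. Every coordinate of every entry is merely multiplied on the left and right, so coordinates that were already zero remain zero. The process stops after at most $nk(k-1)$ steps.
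\end{proof}

\section{Strong pure infiniteness}\label{s:main}
We call a ring $A$ \emph{strongly purely infinite} if every element of the bimodule $A^n$ is properly infinite, for every $n\geq 1$. This is the same as asking that~\eqref{eq:halve} be solvable for every finite set $F$. The name is borrowed from~\cite{KR02}.

Fix $0\neq \ba\in A^n$ and put $M=A\ba A$. By a \emph{slice} we mean an element $s\ba t$ with $s,t\in A$. If $e$ is an idempotent and $C=eAe$, we call $z\in C^n$ \emph{central} when all of its coordinates belong to the center of $C$. The next proposition is a form of Gaussian elimination, carried out in a sufficiently small corner and using only slices.

\begin{Prop}\label{p:flag}
Suppose that every non-zero right ideal of $A$ contains a non-zero idempotent, and that $fAf$ is generated by its idempotents for every idempotent $f$. Then there exist a non-zero idempotent $e$, an integer $r\geq 1$, distinct indices $k_1,\ldots,k_r\in\{1,\ldots,n\}$ and elements $z_1,\ldots,z_r,x_1,\ldots,x_r\in (eAe)^n$ with the following properties, where $C=eAe$ and $N_j=Cz_1+\cdots+Cz_j$ (so that $N_0=0$).
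\begin{enumerate}
\item Each $z_j$ is central. Its coordinate $k_j$ equals $e$, and its coordinates $k_1,\ldots,k_{j-1}$ vanish.
\item Each $x_j$ is a slice, and $x_j-z_j\in N_{j-1}$.
\item $eMe=N_r$.
\end{enumerate}
Moreover, if $I=AeA$, then
\begin{equation}\label{eq:local}
M\cap I^n=Az_1A+\cdots+Az_rA.
\end{equation}
\end{Prop}
\begin{proof}
Start with $e=1$ and $r=0$, and suppose that we have data satisfying (1) and (2). By (2) and induction on $j$, each $z_j$ lies in $eMe$, and so $N_r\subseteq eMe$. Let $P$ be the set of elements of $C^n$ whose coordinates $k_1,\ldots,k_r$ vanish. By (1), we have $C^n=N_r\oplus P$ as $C$-bimodules. Let $\pi\colon C^n\to P$ be the projection.

Assume that (3) fails, as it does at the start. Since $eMe$ is additively generated by the slices that it contains, some slice $x\in C^n$ has $\pi(x)\neq 0$. Choose such an $x$ for which $\pi(x)$ has as few non-zero coordinates as possible. Let $k$ be the index of one of them; then $k\notin\{k_1,\ldots,k_r\}$. By Lemma~\ref{l:slice}, there are a non-zero idempotent $f\in C$ and elements $u\in fC$, $v\in Cf$ such that coordinate $k$ of
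\[z=u\pi(x)v=\pi(uxv)\]
equals $f$.

Let $h\in fAf$ be an idempotent. Then $hz(f-h)$ is the image under $\pi$ of a slice in $C^n$. It vanishes wherever $\pi(x)$ does, and also in coordinate $k$. By the choice of $x$, we must have $hz(f-h)=0$. Similarly $(f-h)zh=0$, and so $hz=zh$. As $fAf$ is generated by idempotents, $z$ is central in $(fAf)^n$.

Now replace $e$ by $f$, each $z_j$ by $fz_jf$ and each $x_j$ by $fx_jf$. Put $k_{r+1}=k$, $z_{r+1}=z$ and $x_{r+1}=uxv$. Because the old $z_j$ are central, we have $fN_jf=\sum_{l\leq j}(fAf)(fz_lf)$, and hence the new data satisfy (1) and (2). The indices $k_j$ are distinct, so we reach (3) after at most $n$ steps.

It remains to prove~\eqref{eq:local}. The right hand side is contained in the left. Conversely, let $w\in M\cap I^n$. By (1), every element of $I$ occurs as coordinate $k_j$ of an element of $Az_jA$, and such an element vanishes in coordinates $k_1,\ldots,k_{j-1}$. Subtracting elements of $Az_1A,\ldots,Az_rA$ in turn, we may assume that $w$ vanishes in coordinates $k_1,\ldots,k_r$. Then
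\[eAwAe\subseteq eMe\cap P=N_r\cap P=0.\]
Thus each coordinate $y$ of $w$ satisfies $y\in I$ and $IyI=0$. If $y\neq 0$, then Lemma~\ref{l:slice} yields a non-zero idempotent $f=uyv\in I$, and $f=(fu)y(vf)\in IyI=0$. This is absurd, and so $w=0$.
\end{proof}

If $A$ has enough infinite idempotents, then Proposition~\ref{p:flag} applies by Lemmas~\ref{l:proper} and~\ref{l:generate}. The slices that it provides have the useful feature that the operations in Corollary~\ref{c:diag} do not weaken them.

\begin{Lem}\label{l:repair}
Let $A$ have enough infinite idempotents, and keep the notation of Proposition~\ref{p:flag}. Let $x_j'=p_jx_jq_j$, where $p_j,q_j\in C$ and $p_jq_j=e$. Then every matrix $R$ over $M\cap I^n$ satisfies
\[R\precsim x_1'\oplus\cdots\oplus x_r'.\]
\end{Lem}
\begin{proof}
Put $Y_j=Az_1A+\cdots+Az_jA$, with $Y_0=0$. Since $z_j$ is central, $p_jz_jq_j=z_j$, and hence $x_j'-z_j\in N_{j-1}\subseteq Y_{j-1}$. Centrality also gives $u_iz_jv_l=\delta_{i,l}z_j$ for the elements in~\eqref{eq:cuntz}, and so $z_j$ is properly infinite.

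We show by induction on $j\geq 1$ that $R\precsim x_1'\oplus\cdots\oplus x_j'$ for every matrix $R$ over $Y_j$. By~\eqref{eq:dominate}, we can write $R=Sz_jT+R'$ with $R'$ a matrix over $Y_{j-1}$. Therefore $R=Sx_j'T+R''$ with $R''$ again a matrix over $Y_{j-1}$. If $j=1$, then $R''=0$ and we are done. Otherwise, $R\precsim R''\oplus x_j'$ by~\eqref{eq:sum}, and the induction hypothesis applies to $R''$. The lemma is the case $j=r$, by~\eqref{eq:local}.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{t:main}
Every ring with enough infinite idempotents is strongly purely infinite.
\end{Thm}
\begin{proof}
Suppose that $\ba\in A^n$ is not properly infinite, and pass to a minimal counterexample. Then $\ba\neq 0$. Put $M=A\ba A$, and let $e$, $I=AeA$ and $x_1,\ldots,x_r$ be as in Proposition~\ref{p:flag}. As $I\neq 0$, minimality gives $s_1,s_2,t_1,t_2\in A$ with
\[s_i\ba t_j\equiv\delta_{i,j}\,\ba\pmod{I^n}\qquad(1\leq i,j\leq 2).\]
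For $1\leq j\leq r$, write $x_j=s_{j+2}\ba t_{j+2}$ with $s_{j+2}\in eA$ and $t_{j+2}\in Ae$.

Consider the square matrix $W=(s_i\ba t_j)$ of size $r+2$. We have $W\precsim\ba$, and all off-diagonal entries of $W$ lie in $I^n$. Apply Corollary~\ref{c:diag} to $W$, with $e_1=e_2=1$ and $e_3=\cdots=e_{r+2}=e$. We obtain
\[d_1\oplus d_2\oplus x_1'\oplus\cdots\oplus x_r'\precsim W\precsim\ba,\]
where $d_i=p_is_i\ba t_iq_i$ and $x_j'=p_{j+2}x_jq_{j+2}$.

For $i=1,2$, we have $p_i\equiv q_i\equiv 1$ modulo $I$, and so $d_i\equiv\ba$ modulo $I^n$. Both $d_i$ and $\ba$ lie in $M$. Hence
\[\ba\oplus\ba=(d_1\oplus d_2)+R\]
for a matrix $R$ over $M\cap I^n$. By~\eqref{eq:sum} and Lemma~\ref{l:repair},
\[\ba\oplus\ba\precsim d_1\oplus d_2\oplus R\precsim d_1\oplus d_2\oplus x_1'\oplus\cdots\oplus x_r'\precsim\ba.\]
This contradiction completes the proof.
\end{proof}

For simple rings the theorem can be restated as an interpolation property.

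\begin{Cor}\label{c:interpolate}
Let $A$ be a purely infinite simple ring with center $K$, and let $a_1,\ldots,a_n\in A$ be linearly independent over $K$. Then, for all $b_1,\ldots,b_n\in M_m(A)$, there are a column $S$ and a row $T$ over $A$ with $Sa_iT=b_i$ for $1\leq i\leq n$.
\end{Cor}
\begin{proof}
The bimodule $A$ is simple and has endomorphism ring $K$. By the Jacobson density theorem~\cite[Section~11]{Lam}, the element $\ba=(a_1,\ldots,a_n)$ generates $A^n$. View $(b_1,\ldots,b_n)$ as an $m\times m$ matrix over $A^n$, and apply Theorem~\ref{t:main} and~\eqref{eq:dominate}.
\end{proof}

\section{Tensor products}\label{s:tensor}
Let $A$ and $B$ be algebras over a commutative ring $K$, and let $x=\sum_{i=1}^n a_i\otimes b_i\in A\otimes_KB$. We regard $A\otimes_KB$ as an $A$-bimodule through the first factor. The map
\begin{equation}\label{eq:transfer}
A^n\longrightarrow A\otimes_KB,\qquad (c_1,\ldots,c_n)\longmapsto\sum_{i=1}^nc_i\otimes b_i
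\end{equation}
is a bimodule homomorphism, and it sends $\ba=(a_1,\ldots,a_n)$ to $x$. Thus every comparison between multiples of $\ba$ gives the same comparison between multiples of $x$.

\begin{Prop}\label{p:equiv}
The following are equivalent for an algebra $A$ over a commutative ring $K$:
\begin{enumerate}
\item $A$ is strongly purely infinite;
\item $A\otimes_KB$ is properly purely infinite for every $K$-algebra $B$;
\item the polynomial ring $A[y_1,\ldots,y_n]$ is properly purely infinite for every $n\geq 1$.
\end{enumerate}
\end{Prop}
\begin{proof}
The implication $(1)\implies(2)$ follows from~\eqref{eq:transfer}, and (3) is a special case of (2). Assume (3) and let $a_1,\ldots,a_n\in A$. Put $x=\sum_i a_iy_i$, and write $x\oplus x=SxT$ over the polynomial ring. Let $S_0$ and $T_0$ be the constant terms of $S$ and $T$. Comparing coefficients of $y_i$ gives $a_i\oplus a_i=S_0a_iT_0$ for all $i$, which is (1).
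\end{proof}

Combining this with Theorem~\ref{t:main} yields the result announced in the introduction.

\begin{Thm}\label{t:tensor}
Let $A$ and $B$ be algebras over a commutative ring $K$. If $A$ has enough infinite idempotents, in particular if $A$ is purely infinite simple, then $A\otimes_KB$ is properly purely infinite, and hence purely infinite.
\end{Thm}

\begin{Cor}\label{c:simple}
Let $A$ be a purely infinite simple ring with center $K$, and let $B$ be a simple $K$-algebra. Then $A\otimes_KB$ is purely infinite simple.
\end{Cor}
\begin{proof}
The tensor product of a central simple algebra with a simple algebra is simple~\cite[Section~15]{Lam}. Now apply Theorem~\ref{t:tensor}.
\end{proof}

\begin{Rem}\label{r:local}
Theorem~\ref{t:tensor} remains true when $A$ and $B$ only have local units, that is, when each finite subset lies in a corner. Every element of $A\otimes_KB$ then comes from a tensor product of corners, so it suffices to check that a corner $eAe$ inherits enough infinite idempotents.

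Each ideal $J$ of $eAe$ equals $e(AJA)e$, and so each quotient of $eAe$ is a corner of a quotient of $A$. Working in that quotient, let $0\neq y\in eAe$ and let $f=yw$ be an infinite idempotent. Then $fe=y(ewe)$ is an idempotent in the right ideal of $eAe$ generated by $y$. It is infinite because $feA=fA$.
\end{Rem}

\begin{Ex}
If $A$ is purely infinite simple, then the group ring $AG$ is purely infinite for every group $G$, and so are all polynomial rings over $A$. If the center $K$ of $A$ has characteristic zero, then the Weyl algebras over $A$ are purely infinite simple. In any characteristic, $A\otimes_KD$ is purely infinite simple for every division $K$-algebra $D$.
\end{Ex}

\begin{Ex}\label{ex:leavitt}
A properly purely infinite von Neumann regular ring has enough infinite idempotents. Indeed, both hypotheses pass to quotients, and every principal right ideal of a regular ring is generated by an idempotent. Purely infinite Leavitt path algebras of row-finite graphs also have enough infinite idempotents; see~\cite{APGPS} or~\cite[Section~3.8]{AAS}. In both cases the tensor product with any algebra having local units is purely infinite. For such algebras, this removes the assumption on idempotents that is placed on the second factor in~\cite{APGPS}.
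\end{Ex}

\section{Other hypotheses}\label{s:other}

\subsection{Rings without idempotents}
We do not know whether every properly purely infinite ring is strongly purely infinite. By Proposition~\ref{p:equiv}, this is exactly the question of whether Theorem~\ref{t:tensor} holds for all properly purely infinite $A$. The following weaker statement is always true. Its conclusion resembles the weak pure infiniteness of~\cite{KR02}.

\begin{Thm}\label{t:weak}
Let $A$ be a properly purely infinite algebra over a commutative ring $K$, and let $B$ be any $K$-algebra. If $x\in A\otimes_KB$ is a sum of $n\geq 1$ pure tensors, then $x^{\oplus l}\precsim x^{\oplus 9^{n-1}}$ for all $l\geq 1$.
\end{Thm}
\begin{proof}
By~\eqref{eq:transfer}, it is enough to prove the same comparison for $\ba=(a_1,\ldots,a_n)\in A^n$. The case $n=1$ is the hypothesis. Let $n\geq 2$ and put $k=9^{n-2}$. Choose $S,T$ with $Sa_nT=a_n\oplus a_n$, and put
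\[R=(\ba\oplus\ba)-S\ba T.\]

Each of the four entries $w$ of $R$ has last coordinate zero, and so it can be regarded as an element of $A^{n-1}$. Also $w\precsim\ba^{\oplus 2}$ by~\eqref{eq:sum}. By induction, $w^{\oplus l}\precsim w^{\oplus k}\precsim\ba^{\oplus 2k}$ for all $l$. Since $R$ is dominated by the diagonal sum of its entries, $R^{\oplus l}\precsim\ba^{\oplus 8k}$ for all $l$.

On the other hand, $\ba\oplus\ba\precsim\ba\oplus R$ by~\eqref{eq:sum}. Applying this $l$ times gives
\[\ba^{\oplus(l+1)}\precsim\ba\oplus R^{\oplus l}\precsim\ba^{\oplus(8k+1)}\precsim\ba^{\oplus 9k},\]
as required.
\end{proof}

\subsection{Factors that are not purely infinite}
Recall that a ring is \emph{stably finite} if none of its matrix rings has an infinite identity element. We finish with an analogue of Kirchberg's theorem, in which neither factor is assumed to be purely infinite. Once a pure tensor has been found, the argument follows the one for $C^\ast$-algebras in~\cite[Section~4.1]{Rordam}.

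\begin{Thm}\label{t:kirchberg}
Let $A$ and $B$ be simple non-artinian algebras over a field $K$, with $A$ central. Suppose that, in each of them, every non-zero right ideal contains a non-zero idempotent. If $A$ or $B$ is not stably finite, then $A\otimes_KB$ is purely infinite simple.
\end{Thm}
\begin{proof}
We first record two facts that hold in both algebras; we state them for $A$. A simple non-artinian ring has no minimal right ideals. So, for each non-zero idempotent $f$, the right ideal $fA$ properly contains $h_0A$ for some non-zero idempotent $h_0$. Then $h=h_0f$ is an idempotent of $fAf$ other than $0$ and $f$. Since $fAf$ is simple, Lemma~\ref{l:generate} gives the first fact: $fAf$ is generated by its idempotents.

Next, $hA(f-h)\neq 0$ by simplicity. Lemma~\ref{l:slice} then gives a non-zero idempotent $f'$ with $f'\precsim h$ and $f'\precsim f-h$. Thus $f'\oplus f'\precsim h\oplus(f-h)\precsim f$. Iterating, we obtain the second fact: for each $k$, there is a non-zero idempotent $f'$ with $(f')^{\oplus k}\precsim f$.

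Now let $0\neq x=\sum_{i=1}^n a_i\otimes b_i$ with the $b_i$ linearly independent. By the first fact, Proposition~\ref{p:flag} applies to $\ba=(a_1,\ldots,a_n)$. It provides a non-zero idempotent $e\in A$ and a non-zero central slice $x_1=z_1\in(eAe)^n$. As $A$ is central simple, the center of $eAe$ is $Ke$. Hence $e\otimes b\precsim x$ for some non-zero $b\in B$. By Lemma~\ref{l:slice}, we get $e\otimes f\precsim x$ for some non-zero idempotent $f\in B$.

The rest of the proof is symmetric in $A$ and $B$, so assume that $A$ is not stably finite. Then $1^{\oplus m}\oplus c\precsim 1^{\oplus m}$ for some $m\geq 1$ and some non-zero $c\in A$. Iterating this and using $AcA=A$, we obtain $1^{\oplus l}\precsim 1^{\oplus m}$ for all $l$. Since also $AeA=A$, there is a $k$ with $1^{\oplus l}\precsim e^{\oplus k}$ for all $l$. By the second fact, we can choose a non-zero idempotent $f'\in B$ with $(f')^{\oplus k}\precsim f$. Finally, choose $l$ with $1\precsim(f')^{\oplus l}$ in $B$. Then
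\[1\otimes 1\precsim(1\otimes f')^{\oplus l}\precsim(e\otimes f')^{\oplus k}\precsim e\otimes f\precsim x.\]
Thus $sxt=1$ is solvable for every $x\neq 0$. As $A\otimes_KB$ contains non-trivial idempotents, it is not a division ring, and so it is purely infinite simple.
\end{proof}

\end{document}
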